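# Sharp growth conditions for asymptotic values in the disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hornblower proved that a holomorphic function in the unit disk has asymptotic values at a dense set of boundary points if $\log\log M(r)$ is integrable. We show that a third logarithm may be inserted if the function has few zeros. We also show that a locally univalent meromorphic function has three asymptotic values on every boundary arc if $\log\log T(r)$ is integrable. Examples built from Bishop's models for the Eremenko–Lyubich class show that both results are sharp. They also give the exact growth threshold in MacLane's arc tract problem.

## 1. Introduction

A function $f$ on the unit disk $\mathbb D$ has the asymptotic value $a\in\widehat{\mathbb C}$ at $\zeta\in\mathbb T=\partial\mathbb D$ if $f\to a$ along a path ending at $\zeta$. The MacLane class $\mathcal A$ consists of the non-constant holomorphic functions that have asymptotic values at a dense set of points. Write $M(r)$ for the maximum modulus, $T(r)$ for the Nevanlinna characteristic, $n(r)$ for the number of zeros in $\{|z|\le r\}$, and $\log_k$ for the $k$-th iterate of $\log^+$.

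Improving a theorem of MacLane [M2], Hornblower [H] showed that a non-constant holomorphic $f$ is in $\mathcal A$ if

$$\int_0^1\log_2M(r)\,dr<\infty. \tag{1.1}$$

See [BV] for another proof and [R] for sharpness. For meromorphic functions, no unbounded majorant of $T(r)$ guarantees even one asymptotic value [M1]. We determine what replaces (1.1) when $f$ has few zeros, or has no critical points.

**Theorem 1.1 (One more logarithm).** *A non-constant holomorphic function on $\mathbb D$ belongs to $\mathcal A$ if*

$$\int_0^1\log^+n(r)\,dr<\infty\qquad\text{and}\qquad\int_0^1\log_3M(r)\,dr<\infty .$$

By Jensen's formula, (1.1) implies both conditions, so this contains Hornblower's theorem.

The second result needs some terminology. A *Koebe sequence* is a sequence of Jordan arcs in $\mathbb D$ that tend uniformly to $\mathbb T$ and have diameters bounded below. We say $f$ *has Koebe arcs* if it tends uniformly to some $a\in\widehat{\mathbb C}$ on a Koebe sequence.

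A *tract* for $\infty$ is a nested family of components $D(R)$ of $\{|f|>R\}$ with empty intersection, and similarly for finite values. Its *end* is $\bigcap_R\overline{D(R)}\subset\mathbb T$. It is an *arc tract* if the end is more than a point. A function with an arc tract has Koebe arcs.

**Theorem 1.2 (No Koebe arcs).** *If $f$ is meromorphic and locally univalent on $\mathbb D$ and*

$$\int_0^1\log_2T(r)\,dr<\infty,$$

*then $f$ has no Koebe arcs. Hence it has no arc tracts, and it has at least three distinct asymptotic values on every arc of $\mathbb T$.*

Call $L:(0,1]\to\mathbb R$ a *majorant* if it is non-increasing and $L(t)\ge t^{-1/2}$. The lower bound is mild, since adding $t^{-1/2}$ does not affect integrability.

**Theorem 1.3 (Sharpness).** *Let $L$ be a majorant with $\int_0^1L=\infty$. There are holomorphic functions $f_1,\dots,f_4$ on $\mathbb D$, each satisfying $\log_3M(r)\le L(1-r)$ for $r$ near $1$, such that:*

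1. *$f_1$ has no zeros, and has no asymptotic value at any point of $\mathbb T\setminus\{1\}$.*
2. *$f_2$ has no asymptotic value at any point of $\mathbb T\setminus\{1\}$, and both $\log_2M(r)$ and $\log^+n(r)$ are at most $L(1-r)$ for $r$ near $1$.*
3. *$f_3$ is locally univalent and has asymptotic values at no more than two points.*
4. *$f_4$ is locally univalent, lies in $\mathcal A$, and has a tract whose end is $\mathbb T$. Its only asymptotic value at points of $\mathbb T\setminus\{1\}$ is $\infty$.*

Part (1), and part (2) applied to $\min(L,1/t)$, show that neither hypothesis of Theorem 1.1 can be relaxed. Since $T\le\log^+M$, the three theorems give the following.

**Corollary 1.4 (The threshold).** *Let $L$ be a majorant. Consider the non-constant holomorphic functions with $\log_3M(r)\le L(1-r)$ for $r$ near $1$. Each of these statements is equivalent to $\int_0^1L<\infty$:*

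1. *every zero-free such function is in $\mathcal A$;*
2. *every locally univalent such function is in $\mathcal A$;*
3. *no locally univalent such function in $\mathcal A$ has an arc tract.*

In 1970 MacLane [M3, p. 281] asked whether a locally univalent function in $\mathcal A$ can have an arc tract. Barth, Rippon and Sixsmith [BRS] record the question as open, survey the partial results and strengthen them. The corollary answers it for every majorant. We know of no earlier growth condition weaker than (1.1) for any of the three statements.

We use four known theorems.

**Theorem A** (MacLane [M2]). *A non-constant holomorphic $f$ is in $\mathcal A$ if and only if no level set $\{|f|=\lambda\}$ contains a Koebe sequence.*

**Theorem B** (McMillan and Pommerenke [MP]; see also [BR]). *A locally univalent meromorphic function without Koebe arcs has at least three asymptotic values on every arc of $\mathbb T$.*

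**Theorem C** (Levinson and Sjöberg; see [Do]). *Let $m$ be non-increasing with $\int_0\log_2m<\infty$. The holomorphic functions on a rectangle $\{|x|<\alpha,\ |y|<\beta\}$ that satisfy $|F(x+iy)|\le m(|y|)$ are uniformly bounded on compact subsets.*

**Theorem D** (Bishop [Bi, Theorem 1.1], with one tract and $\rho=1$). *Let $\Omega$ be an unbounded simply connected domain with connected boundary. Let $\tau$ map $\Omega$ conformally onto the right half-plane, with $z\to\infty$ whenever $\tau(z)\to\infty$. Then there is a quasiregular map $G$ of the plane that equals $e^\tau$ on $\{\operatorname{Re}\tau>2\}$ and satisfies $|G|\le e^2$ elsewhere. Its dilatation vanishes almost everywhere outside $\{z\in\Omega:\operatorname{Re}\tau\le2\}$.*

Here is an outline. For Theorems 1.1 and 1.2 we straighten a Koebe sequence conformally, reflect across it and apply Theorem C. Combining reflection with Theorem C is classical; compare [Be]. In Theorem 1.1 we must first control the zeros. We do this with an almost harmonic test function, in the spirit of [Dy] and [BV].

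The examples come from Bishop's idea of prescribing a tract and gluing a bounded function to it. This idea was first adapted to the disk in [BRS]. We take a tract that approaches the real axis at a rate dictated by $L$. Divergence of $\int L$ is what allows it to be infinitely long. Its horizontal translates then accumulate on the whole axis.

For $f_4$ we use each translate as a branch cut. We arrange that $f_4'\approx1$ between the tracts, while $\operatorname{Im}f_4$ increases by a definite amount across each one. Inside a tract, the Eremenko–Lyubich expansion estimate [EL] shows that $f_4$ and $f_4'$ cannot both be small.

Throughout, $\mathbb H$ is the upper half-plane, $z=x+iy$ and $s=\sigma+i\theta$. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$.

## 2. Reduction to a rectangle

Let $Q=(-1,1)\times(0,1)$. Lift a Koebe sequence by $z\mapsto e^{iz}$. The horizontal projections of the lifts have lengths bounded below. After translating by multiples of $2\pi$ and passing to a subsequence, they contain a common interval.

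So there is a coordinate $\zeta=e^{i(\alpha+\beta z)}$, with $0<\beta<1$, in which the arcs contain crosscuts $C_j$ of $Q$. These join the vertical sides and lie in $\{0<y\le\varepsilon_j\}$, where $\varepsilon_j\to0$. We write $F(z)=f(\zeta)$. Since $1-|\zeta|\simeq y$ in $Q$, our integral conditions become the same conditions in $y$.

**Lemma 2.1 (Straightening).** *There are $h_j\to1$ and conformal maps $\varphi_j$ from $(-1,1)\times(0,h_j)$ onto the part of $Q$ above $C_j$, taking the bottom side to $C_j$. They satisfy $\operatorname{Im}\varphi_j(z)\ge y$, and $\varphi_j(z)\to z$ locally uniformly in $Q$.*

*Proof.* Choose $h_j$ and $\varphi_j$ so that the corners go to the endpoints of $C_j$ and the top corners of $Q$. Comparing extremal lengths gives $1-\varepsilon_j\le h_j\le1$.

The function $\operatorname{Im}\varphi_j$ equals $1$ on the top and lies in $[0,\varepsilon_j]$ on the bottom. It extends by even reflection across the vertical sides. By the maximum principle,

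$$y/h_j\le\operatorname{Im}\varphi_j\le\varepsilon_j+(1-\varepsilon_j)y/h_j .$$

Thus any limit of the $\varphi_j$ is a real translation. It maps $Q$ into $\overline Q$, so it is the identity. ∎

The next lemma supplies conformal maps onto regions of prescribed width. We use it for both the test function and the tract.

**Lemma 2.2.** *Let $\omega\ge0$ be bounded and measurable on $\mathbb R$, and not almost everywhere zero. Put*

$$w(s)=\int_{\mathbb R}\omega(t)\operatorname{sech}\frac{s-t}{20}\,dt,\qquad X(s)=\int_0^sw .$$

*Then $X$ is univalent on $\{|\theta|<20\}$ and real on $\mathbb R$. In this strip,*

$$\tfrac12w(\sigma)\le\operatorname{Re}w(s)\le|w(s)|\le2w(\sigma),\qquad|w'(\sigma)|\le w(\sigma)/20 .$$

*In particular, $\frac12\theta w(\sigma)\le\operatorname{Im}X(s)\le2\theta w(\sigma)$ for $\theta\ge0$.*

*Proof.* For $|v|\le1$ we have $\cosh(u+iv)=\cosh u\cos v+i\sinh u\sin v$ and $\cos v\ge\frac12$. So the inequalities hold for the kernel, and we integrate them. Univalence follows from $\operatorname{Re}X'>0$ on a convex domain. ∎

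## 3. The proof of Theorem 1.1

Suppose $f\notin\mathcal A$. By Theorem A, after dividing by a constant, we may assume $|F|=1$ on the crosscuts $C_j$. We will show that $F$ is bounded in a half-disk centered at $0$. This is a contradiction, by Fatou's theorem and Theorem A applied in that half-disk.

Let $m(t)\ge e$ bound $\log|F|$ on $Q\cap\{y\ge t\}$, and let $\nu(t)\ge1$ bound the number of zeros there. We may take both non-increasing, with $\int_0^1(\log_2m+\log\nu)<\infty$.

By Lemma 2.1, $F\circ\varphi_j$ obeys the same two bounds. Let $U_j=\log|F\circ\varphi_j|$. By reflection, $U_j$ is harmonic near the open bottom side and vanishes on it. In what follows, $j$ is large and constants do not depend on $j$.

**Step 1: integral means.** Fix $z_*$ near $i/2$ with $F(z_*)\ne0$, so that $U_j(z_*)$ is bounded. For $t\le\frac14$, the function $m(t)-U_j$ is non-negative and superharmonic on $[-\frac78,\frac78]\times[t,\frac34]$. Harmonic measure from $z_*$ has density bounded below on the part $|x|\le\frac34$ of the bottom of this rectangle. Hence

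$$\int_{-3/4}^{3/4}|U_j(x+it)|\,dx\lesssim m(t). \tag{3.1}$$

**Step 2: a Blaschke condition.** Let $\ell_1(\sigma)$ and $\ell_2(\sigma)$ be the lengths of the subsets $\{\log_2m>\sigma\}$ and $\{\log\nu>\sigma\}$ of $(0,1)$. Both are non-increasing and integrable on $(0,\infty)$. Apply Lemma 2.2 to

$$\omega(\sigma)=100\left(\ell_1(|\sigma|/2)+e^{|\sigma|}\ell_2(e^{|\sigma|}/8)+e^{-|\sigma|}\right)\mathbf 1_{|\sigma|\ge\sigma_0}.$$

This function is bounded and integrable. Fix $\sigma_0$ so large that $X$ maps $\mathbb R\times[0,1]$ into $[-\frac12,\frac12]\times[0,\frac14]$.

The function $w$ is even, and $w(k)\gtrsim e^{-k/20}$ for $k\ge0$. For large $k$ we have $w(k)\ge\frac12\int_{k-1}^k\omega$. So $w(k)>5\ell_1(k/2)$ and $w(k)>6e^k\ell_2(e^k/8)$, which give

$$m\big(w(k)/5\big)\le\exp(e^{k/2}),\qquad\nu\big(e^{-k}w(k)/6\big)\le\exp(e^k/8). \tag{3.2}$$

On $\mathbb R\times[0,1]$ consider the harmonic function

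$$P(s)=\operatorname{Im}\int_0^se^{-\cosh t}\,dt=\int_0^\theta\operatorname{Re}e^{-\cosh(\sigma+iv)}\,dv .$$

The formula for $\cosh(\sigma+iv)$ gives three facts:

- $|P|+|\nabla P|\lesssim\exp(-e^{|\sigma|}/4)$;
- $P\ge0$ when $\theta\le e^{-|\sigma|}$;
- $P\gtrsim\theta$ when $|\sigma|\le1$ and $\theta\le1/e$.

Let $\Psi=\eta(\theta)P$, where $0\le\eta\le1$ is smooth, equals $1$ on $[0,\frac12]$, and vanishes near $1$. Both $\Psi$ and $U_j\circ X$ vanish on $\mathbb R$. For fixed $j$, the function $U_j\circ X$ and its gradient are bounded near the ends of the strip. Green's formula therefore gives

$$2\pi\sum_s\Psi(s)=\iint(U_j\circ X)\,\Delta\Psi\,d\sigma\,d\theta, \tag{3.3}$$

where the sum is over the zeros of $F\circ\varphi_j\circ X$ in the strip.

The function $\Delta\Psi$ is supported in $\{\frac12\le\theta\le1\}$. On the part where $k\le|\sigma|\le k+1$, we have $w(k)/5\le\operatorname{Im}X\le3w(k)$ and $|X'|\simeq w(k)$. By (3.1), this part contributes at most

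$$C\,w(k)^{-1}\,m\big(w(k)/5\big)\exp(-e^k/4)$$

in absolute value. By (3.2) these bounds are summable.

Next consider a zero with $k\le|\sigma|\le k+1$ and $\Psi(s)<0$. It has $\theta>e^{-k-1}$, so $\operatorname{Im}X(s)\ge e^{-k}w(k)/6$. By (3.2), for large $k$ there are at most $\exp(e^k/8)$ such zeros, and each contributes $O(\exp(-e^k/4))$. For the remaining $k$ their number is bounded.

So the negative terms in (3.3) have bounded sum, and hence so do the positive terms. Since $X$ is a fixed conformal map with $X(0)=0$, there is a fixed half-disk $H$ centered at $0$ such that

$$\sum\operatorname{Im}a\le C,$$

where $a$ runs over the zeros of $F\circ\varphi_j$ in $H$.

**Step 3: reflection.** Let $G_j(z)=\sum\log|(z-\bar a)/(z-a)|\ge0$, summed over these zeros. Then

$$\int_{\mathbb R}G_j(x+iy)\,dx=2\pi\sum\min(y,\operatorname{Im}a)\le C.$$

The function $u_j=U_j+G_j$ is harmonic in $H$ and vanishes on the diameter. Extend it by odd reflection. By (3.1) and the mean value property, $|\nabla u_j|\lesssim m(|y|/2)/y^2$ in a fixed neighborhood of $0$.

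Theorem C, applied to $\partial u_j/\partial z$, bounds $\nabla u_j$ in a smaller fixed neighborhood. So $U_j\le u_j\le C$ in a fixed half-disk. Letting $j\to\infty$ gives $\log|F|\le C$ there. ∎

## 4. The proof of Theorem 1.2

The Schwarzian derivative $S_f=f'''/f'-\frac32(f''/f')^2$ is holomorphic, because $f$ is locally univalent. The lemma on the logarithmic derivative [Ha, Chapters 2–3] gives

$$T(r,S_f)\lesssim1+\log^+T\Big(\frac{1+r}2,f\Big)+\log\frac1{1-r}.$$

Also $\log M(r,S_f)\lesssim T(\frac{1+r}2,S_f)/(1-r)$. Hence $\int_0^1\log_2M(r,S_f)\,dr<\infty$. In the coordinate of Section 2, this says that $|S_F|\le m(y)$ on $Q$, where $m\ge1$ is non-increasing and $\int_0\log_2m<\infty$.

**Lemma 4.1.** *Suppose $F$ maps each $C_j$ into a circle, which may depend on $j$. Then $F$ extends continuously, as a map into the sphere, to an interval around $0$. The extension is not identically $\infty$ on any subinterval.*

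*Proof.* The arc $C_j$ is analytic, so $F_j=F\circ\varphi_j$ extends locally univalently across the bottom side. Its Schwarzian is real on that side, and so extends by reflection.

For $|x|\le\frac34$ and $0<y\le\frac14$, Cauchy's estimate gives $|\varphi_j'|\lesssim1/y$, and univalence gives $|S_{\varphi_j}|\le6/y^2$. Since $\operatorname{Im}\varphi_j\ge y$,

$$|S_{F_j}|=\left|(S_F\circ\varphi_j)(\varphi_j')^2+S_{\varphi_j}\right|\lesssim m(y)/y^2 .$$

By Theorem C, the $S_{F_j}$ are uniformly bounded on $[-\frac12,\frac12]\times[-\frac18,\frac18]$. Therefore $S_F$ is bounded on the upper half of this rectangle.

There we can write $F=v_1/v_2$, where $v_1,v_2$ solve $v''+\frac12S_Fv=0$ and have Wronskian $1$. By Gronwall's inequality, the $v_i$ and $v_i'$ are Lipschitz. So they extend to the boundary, and $v_1,v_2$ have no common zero there. Finally, $v_2\not\equiv0$, so $v_2$ cannot vanish on an interval. ∎

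Now suppose $f$ has Koebe arcs. A Möbius transformation does not change $S_f$, so we may assume $F\to\infty$ on the $C_j$.

There is an $R_0$ such that $|F|<R_0$ at points arbitrarily close to $0$. Otherwise $1/F$ would be bounded near $0$, and would vanish identically by Koebe's lemma.

Take a small $\delta>0$ so that $K=[-1,1]\times\{\delta\}$ contains no pole. Choose $j$ so that $C_j$ lies below $K$ and $|F|>\max(R_0,\max_K|F|)$ on $C_j$. Choose $z_0$ below $C_j$ with $|\operatorname{Re}z_0|<\frac14$ and $|F(z_0)|<R_0$.

Let $W_\rho$ be the component of $\{z\in Q:|F(z)-F(z_0)|<\rho\}$ containing $z_0$. Let $\rho^*$ be the supremum of those $\rho$ for which

$$W_\rho\subset Q'=(-\tfrac34,\tfrac34)\times(0,\delta).$$

Each $W_\rho$ lies above $C_k$ for large $k$. So for $\rho<\rho^*$ it is relatively compact in $Q$. Then $F$ is a proper unbranched map of $W_\rho$ onto a disk, and hence is conformal. By Liouville's theorem, $\rho^*<\infty$.

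The same reasoning applies to $W=W_{\rho^*}$. By local univalence, the inverse of $F|_W$ extends to a larger disk. Thus $\overline W$ meets $K$ or a vertical side of $Q'$.

It cannot meet $K$. If $z_1\in\overline W\cap K$, then the segment from $F(z_0)$ to $F(z_1)$ lifts to a path from $z_0$ to $z_1$. This path crosses $C_j$, yet $|F|\le\max(|F(z_0)|,|F(z_1)|)$ on it.

So $\partial W$ contains an arc at height less than $\delta$ that crosses $\{\frac14\le x\le\frac34\}$ or $\{-\frac34\le x\le-\frac14\}$. This arc is mapped into a circle. Let $\delta\to0$, and apply Lemma 4.1 in a smaller rectangle. We find that $F$ extends continuously to a subinterval of $(-1,1)$ and is not identically $\infty$ there. This contradicts $F\to\infty$ on the $C_j$. The rest of the theorem follows from Theorem B. ∎

## 5. The proof of Theorem 1.3

We work in $\mathbb H$. The proof uses three lemmas, which are proved in Sections 6–8. The first provides the building block.

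**Lemma 5.1 (A thin tract).** *There are a holomorphic function $b$ on $\mathbb H$, a domain $V$ and a constant $C_0\ge1$ with the following properties.*

(a) *$\overline V\subset\{x\ge-C_0,\ 0<y<C_0\}$, and $y\to0$ as $z\to\infty$ in $\overline V$. The boundary $\partial V$ is a simple curve tending to $\infty$ in both directions. It has length at most $C_0$ in each vertical strip of width $1$.*

(b) *If $z,z'\in\overline V$ and $\operatorname{Re}z'\ge\operatorname{Re}z+C_0$, then $\operatorname{Im}z'<\operatorname{Im}z$.*

(c) *$|b|\le e^2$ off $V$, and $y|b'/b|\ge\log|b|-2$ wherever $|b|>e^2$.*

(d) *Each $z\in V$ can be joined to $\partial V$ by a path in $\overline V$ of length at most $C_0$ on which $|b|\le\max(e^2,|b(z)|)$.*

(e) *There is a curve $\Gamma(t)$, $t\ge3$, tending to $\infty$ in $V$, with $b(\Gamma(t))=e^t$, $|\Gamma(t)|\lesssim t^2$ and $\operatorname{dist}(\Gamma(t),\partial V)\gtrsim t^{-2}$.*

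(f) *Let $B(t)=\sup\{|b(z)|:y\ge t\}$. For each $c>0$ we have $\log_2B(ct)\le L(t)/2$ for all small $t$.*

### The translates

Fix $x_0\ge2C_0$. For $k\ge1$ put

$$x_k=2^kx_0,\qquad V_k=V-x_k,\qquad\rho_k(z)=|z+x_k+i|^{-1}\le1 .$$

By (a) and (b), the sets $\overline{V_k}$ are disjoint and locally finite in $\mathbb H$. For each $x$, at most one $k$ has $|x+x_k|<x_k/4$. Hence

$$\sum_k\rho_k^{1/2}\le C_1. \tag{5.1}$$

Let $q$ be a leftmost point of $\overline V$. For $z\in\partial V_n$, define a path $\gamma_z$ as follows. It starts at $iC_0$ and runs horizontally until it is above $q-x_n$. It then descends to $q-x_n$ and follows $\partial V_n$ to $z$.

This path misses every $V_k$. For the vertical part, this holds by the choice of $q$ when $k\le n$, and by (b) when $k>n$. The path has bounded length in each unit vertical strip, and $x+x_k\ge x_k/4$ on it when $k>n$. Therefore

$$\int_{\gamma_z}\rho_k^{3/2}\,|d\zeta|\le C_2,\qquad\sum_k\int_{\gamma_z}\rho_k^{3/2}\,|d\zeta|\le C_2n. \tag{5.2}$$

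The constants $C_1$ and $C_2$ do not depend on $x_0$.

Each example below is $g$, $e^g$ or a primitive of $e^g$, for a holomorphic $g$ with $|g|\lesssim1+B(y)$. We transfer it to the disk by $\Theta(\zeta)=i(1+\zeta)/(1-\zeta)$. This map satisfies

$$\operatorname{Im}\Theta\gtrsim1-|\zeta|,\qquad|\Theta'|\lesssim(1-|\zeta|)^{-2}.$$

So (f) and $L(t)\ge t^{-1/2}$ give the stated bounds on $M(r)$. Jensen's formula then gives the bound on $n(r)$ in part (2).

### Parts (1)–(3)

Let

$$g(z)=\sum_k2^{-k}\frac{b(z+x_k)}{(z+x_k+i)^2}.$$

Off $V_k$, the $k$-th term is at most $2^{-k}e^2\rho_k^2$. So $g$ is holomorphic, $|g|\lesssim1+B(y)$, and $|g|\le e^2$ off $\bigcup V_k$.

Suppose $z=\Gamma(t)-x_n$, with $x$ bounded and $n\to\infty$. Then $2^n\lesssim t^2$ and $\arg(\Gamma(t)+i)\to0$. So by (e),

$$\operatorname{Re}g(z)\gtrsim t^{-6}e^t,\qquad y\gtrsim t^{-2}. \tag{5.3}$$

A path ending at a real point meets both $\Gamma-x_n$ and $\partial V_n$ for all large $n$. Hence neither $e^g$ nor $g$ has a limit along it. These two functions give $f_1$ and $f_2$.

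Now let $f'=e^g$. On $\gamma_z$ we have $|f'-1|\lesssim\sum2^{-k}\rho_k^2$. By (5.2), $f(z)-z$ is bounded on $\bigcup\partial V_n$. Thus every asymptotic value of $f$ at a real point is finite.

Suppose $f$ had asymptotic values at two real points. Then it would be bounded on a crosscut $J$ joining them. Any point enclosed by $J$ is separated from $\mathbb R$ by $\partial V_n$ for large $n$. So the maximum principle would bound $f$ in the region enclosed by $J$. But (5.3) shows that $y|f'|$ is unbounded near every real point, and hence so is $f$. This gives $f_3$.

### Part (4)

For $p\in V$ and $a>0$, define

$$E(z)=\frac a{z-p}+\Lambda(z),\qquad\Lambda(z)=-\frac{a\,(p+i)\,b(z)}{b(p)\,(z+i)(z-p)} .$$

The poles at $p$ cancel. So $E$ is holomorphic on $\mathbb H$, and $|E|\lesssim1+|b|$. Off $V$ we have

$$\frac1{|z-p|}\le\frac\kappa{|z+i|},\qquad|\Lambda(z)|\le\frac{a\delta}{|z+i|^2},$$

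where

$$\kappa=1+\frac{|p+i|}{\operatorname{dist}(p,\partial V)},\qquad\delta=\frac{e^2\kappa|p+i|}{|b(p)|}.$$

If $p=\Gamma(t)$, then $\delta\lesssim t^6e^{-t}$. Fix $p$ with $\delta\le\min(1,1/(4C_2))$. Next fix $a$ so that

$$aC_1(\kappa+1)\le1,\qquad aC_1C_2(\kappa+1)^2\le\tfrac14 .$$

Finally take $x_0=2(C_0+|p|)$.

Let $E_k(z)=E(z+x_k)$, $p_k=p-x_k$ and $g=\sum E_k$, and let $f$ be a primitive of $e^g$. Off $V_k$ we have $|E_k|\le a(\kappa+1)\rho_k$. So the series converges locally uniformly, and $f$ is locally univalent. By (5.1),

$$|g|\le1\ \text{ off }\textstyle\bigcup V_k,\qquad|g-E_n|\le1\ \text{ on }\overline{V_n}. \tag{5.4}$$

In particular, $|g|\lesssim1+B(y)$. We claim that

$$\operatorname{Im}f\ge an-C\quad\text{on }\partial V_n. \tag{5.5}$$

Off $\bigcup V_k$, we use $|e^g-1-g|\le|g|^2$ and $(\sum\rho_k)^2\le C_1\sum\rho_k^{3/2}$ to get

$$\Big|f'(\zeta)-1-\sum_k\frac a{\zeta-p_k}\Big|\le\left(a^2C_1(\kappa+1)^2+a\delta\right)\sum_k\rho_k^{3/2}.$$

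By (5.2), the right side has integral at most $an/2$ over $\gamma_z$. Hence

$$\operatorname{Im}f(z)\ge a\sum_k\Delta_k-\frac{an}2-C,$$

where $\Delta_k$ is the change of $\arg(\zeta-p_k)$ along $\gamma_z$. There are three cases.

- For $k>n$, the path lies in $\{\operatorname{Re}(\zeta-p_k)\ge x_k/4\}$, so $\Delta_k=O(2^{-k})$.
- For $k=n$, the change is bounded independently of $n$ and $z$. Indeed, $\arg(\zeta-p)$ has finite limits at both ends of $\partial V$.
- For $k<n$, property (b) shows that each point of $\partial V_n$ is to the left of $p_k$ or lower than $p_k$. Thus $\gamma_z$ misses the ray $p_k+[0,\infty)$. The argument, taken in $(0,2\pi)$, starts at $O(2^{-k})$ and ends above $\pi/2$. So $\Delta_k\ge\pi/2-O(2^{-k})$.

Since $\pi/2-1/2>1$, this proves (5.5). To pass inside the tracts we use the second lemma.

**Lemma 5.2 (Leaving the tract).** *Each $z\in V$ can be joined to $\partial V$ by a path $\gamma\subset\overline V$ with*

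$$\int_\gamma|e^{E}|\,|d\zeta|\le C\left(1+y\,|e^{E(z)}|\right).$$

Together with (5.4) and (5.5), this gives

$$|f|+Cy|f'|\ge an-C\quad\text{on }V_n .$$

If $z\notin\bigcup V_k$, move vertically down from $z$ until first meeting some $\partial V_n$. On this segment, $\partial_y\operatorname{Im}f=\operatorname{Re}e^g>0$ by (5.4). So $\operatorname{Im}f(z)\ge an-C$.

In both cases $n\to\infty$ as $y\to0$ with $x$ bounded, because each $\overline{V_n}\cap\{|x|\le A\}$ is compact in $\mathbb H$. Thus

$$|f|+y|f'|\to\infty\quad\text{as }y\to0,\ \text{uniformly for bounded }x. \tag{5.6}$$

**Lemma 5.3 (Islands).** *If $f$ is holomorphic on $\mathbb H$ and satisfies (5.6), then at each real point $f$ has the asymptotic value $\infty$ and no other. Moreover, $f$ has a tract whose end is the whole boundary.*

This gives $f_4$. It remains to prove the three lemmas.

## 6. A thin tract

In this section we prove Lemma 5.1.

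**The model.** Let $\ell(\sigma)$ be the length of $\{t:L(t)>\sigma\}$. Then $\ell$ is non-increasing and $\int_0^\infty\ell=\infty$. Also $\ell(\sigma)\ge\sigma^{-2}$ for $\sigma\ge1$. For $\sigma\ge0$ put

$$\omega_0(\sigma)=\min\Big(\ell(4\sigma),\frac1{1+\sigma}\Big),\qquad\omega(\sigma)=\frac{\omega_0(\sigma)}{1+\int_0^\sigma\omega_0},$$

and put $\omega=1$ on the negative axis.

We have $\int_0^\infty\omega_0=\infty$. This is clear if $\omega_0(\sigma)=\ell(4\sigma)$ for all large $\sigma$. Otherwise there are arbitrarily large $\sigma$ with $\omega_0\ge1/(1+\sigma)$ on $[\sigma/2,\sigma]$. It follows that $\int_0^\infty\omega=\infty$ and $\omega(\sigma)=o(\ell(4\sigma))$.

Apply Lemma 2.2. The function $w$ is bounded and non-increasing on $\mathbb R$, and for $\sigma\ge0$ it satisfies $\omega(\sigma)\lesssim w(\sigma)\lesssim\omega(\sigma/2)+e^{-\sigma/40}$. Hence

$$\int_0^\infty w=\infty,\qquad w(\sigma)\lesssim\frac1{3+\sigma}\ \ (\sigma\ge-2),\qquad w(\sigma)=o(\ell(2\sigma)). \tag{6.1}$$

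The map $\chi(s)=X(s+10i)$ takes $\{|\theta|<10\}$ conformally into $\mathbb H$. For $|\theta|\le5$,

$$\operatorname{Im}\chi(s)\simeq|\chi'(s)|\simeq w(\sigma),\qquad|\chi(s)-X(\sigma)|\lesssim w(\sigma).$$

Let $\Sigma=\{\sigma>0,\ |\theta|<\pi/2\}$, $\Omega=\chi(\Sigma)$ and $\tau=\sinh\circ\chi^{-1}$. By (6.1), Theorem D applies. Let $G$ be the resulting map.

The dilatation of $G$ is supported on

$$S=\chi\big(\{s\in\Sigma:\sinh\sigma\cos\theta\le2\}\big).$$

The set in braces has finite area, and $|\chi'|\simeq\operatorname{Im}\chi$ there. So $\iint_Sy^{-2}\,dx\,dy<\infty$.

Reflect the dilatation in $\mathbb R$. Let $\psi$ be the quasiconformal map of the plane with this symmetric dilatation that fixes $0$ and $1$. It preserves $\mathbb H$, and $b=G\circ\psi^{-1}$ is holomorphic on $\mathbb H$.

**The correction map.** We claim that

$$|\psi(z)-\psi(u)|\simeq|z-u|\qquad(u\in\mathbb R,\ z\in\mathbb C). \tag{6.2}$$

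This is the argument of the Teichmüller–Wittich–Belinskii theorem. By the length–area inequalities of [LV, §V.6], $\psi$ changes the modulus $\log(R/r)$ of $\{r<|z-u|<R\}$ by at most a constant times $\iint_S|z-u|^{-2}$. This integral is bounded independently of $u$, since $|z-u|\ge y$.

Put $d(u,r)=|\psi(u+r)-\psi(u)|$. By quasisymmetry, $|\psi(z)-\psi(u)|\simeq d(u,r)$ when $|z-u|=r$. Hence $d(u,r)/r\simeq d(u,R)/R$ for all $r$ and $R$. For $R\ge2|u|$, quasisymmetry also gives $d(u,R)\simeq d(0,R)\simeq R$. This proves (6.2).

Taking the infimum over $u$ shows that $\operatorname{Im}\psi(z)\simeq y$ on $\mathbb H$. Let $\Phi=\psi\circ\chi$ and $\xi(\sigma)=\psi(X(\sigma))$. For $|\theta|\le5$ and $\sigma<\sigma'$, we get

$$\operatorname{Im}\Phi(s)\simeq w(\sigma),\qquad|\Phi(s)-\xi(\sigma)|\lesssim w(\sigma),\qquad\xi(\sigma')-\xi(\sigma)\simeq\int_\sigma^{\sigma'}w. \tag{6.3}$$

Define $V=\Phi(\{\sigma>-2,\ |\theta|<2\})$. We check the six properties, enlarging $C_0$ as needed.

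**(a)** Everything except the length bound follows from (6.1) and (6.3). The disk of radius $\frac14$ about any boundary point of the half-strip misses $\overline\Sigma$, so $\Phi$ is holomorphic in it. By Cauchy's estimate, $|\Phi'|\lesssim w(\sigma)$ on the boundary. On the part of $\partial V$ in a unit vertical strip, $\xi(\sigma)$ stays in an interval of bounded length. So (6.3) bounds the length of that part.

**(b)** Let $z=\Phi(s)$ and $z'=\Phi(s')$. If $\operatorname{Re}z'-\operatorname{Re}z$ is large, then $\sigma'>\sigma$ and $\xi(\sigma')-\xi(\sigma)$ is large. If also $\operatorname{Im}z'\ge\operatorname{Im}z$, then $w(\sigma)\lesssim w(\sigma')$. This gives

$$\xi(\sigma')-\xi(\sigma)\lesssim(\sigma'+2)\,w(\sigma')\lesssim1,$$

a contradiction.

**(c) and (e)** The set $\{|b|>e^2\}$ lies in $V$. The function $\log b=\tau\circ\psi^{-1}$ maps it conformally onto the half-plane $\{\operatorname{Re}t>2\}$. Let $Z$ be the inverse map. Since $Z$ takes values in $\mathbb H$, the Schwarz–Pick lemma gives $|Z'(t)|\le\operatorname{Im}Z(t)/(\operatorname{Re}t-2)$. This is (c).

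For real $t\ge3$ let $\Gamma(t)=Z(t)$. Koebe's distortion theorem gives $|Z(t)|\lesssim t^2$ and $|Z'(t)|\gtrsim t^{-3}$. The one-quarter theorem then gives $\operatorname{dist}(\Gamma(t),\partial V)\gtrsim t^{-2}$.

**(d)** Put $h(s)=\sinh\sigma\cos\theta$ on $\Sigma$, and $h=0$ elsewhere. Then $|b\circ\Phi|\le e^{\max(2,h)}$, with equality where $h>2$.

Let $z=\Phi(\sigma_1+i\theta_1)$ with $\theta_1\ge0$; the other case is the same. On the square $[\sigma_1-2,\sigma_1]\times[\theta_1,\theta_1+2]$ we have $h\le h(\sigma_1+i\theta_1)$. So $|b|\le\max(e^2,|b(z)|)$ on the image of this square.

The map $\Phi$ is quasiconformal on the concentric square of side $3$. Hence the image of the smaller square is a closed quasidisk with a uniform constant [LV, §II.8]. Its diameter is bounded, by (6.3). Quasidisks are uniform domains [GH], so any two of its points are joined within it by a path of bounded length. Join $z$ to the image of the top side, which lies outside $V$, and stop on first reaching $\partial V$.

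**(f)** Suppose $|b(z)|>e^2$ and $y\ge ct$. Then $z=\Phi(s)$ with $s\in\Sigma$, and we have $\log_2|b(z)|\le\sigma$ and $ct\lesssim w(\sigma)$. By (6.1) there is a $\sigma_c$ such that $\sigma\ge\sigma_c$ implies $t<\ell(2\sigma)$, and hence $L(t)>2\sigma$. So $\sigma\le\max(\sigma_c,L(t)/2)$, which equals $L(t)/2$ for small $t$. ∎

## 7. Leaving the tract

Now we prove Lemma 5.2. Constants may depend on $p$ and $a$.

For large $|z|$ we have $|\Lambda|\simeq|b|/|z|^2$. Choose $R$ so large that the following hold when $|z|\ge R$:

- $|a/(z-p)|\le1$;
- $C_0/|z+i|+C_0/|z-p|\le1$;
- $|\Lambda(z)|\ge1$ implies $|b(z)|\ge e^4$.

By Lemma 5.1(c), the set $\{|z|\ge R,\ |\Lambda|\ge1\}$ lies in $V$, and on this set

$$y\,|\Lambda'/\Lambda|\ge y\,|b'/b|-1\ge1. \tag{7.1}$$

**Case 1: $|z|\le R+C_0$ or $|\Lambda(z)|\le1$.** Use the path from Lemma 5.1(d). If $|z|\le R+C_0$, it stays in a fixed compact subset of $\mathbb H$. Otherwise, on the path we have $|\zeta|\ge R$ and $|b(\zeta)|\lesssim|z|^2\lesssim|\zeta|^2$. Either way $E$ is bounded on the path, so the integral is bounded.

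**Case 2: $|z|>R+C_0$ and $|\Lambda(z)|>1$.** Write $\Lambda(z)=e^{u+iv}$ with $u>0$ and $0\le v<2\pi$. Consider the path that goes vertically from $u+iv$ to $u+i\pi$, and then horizontally to $i\pi$. Lift it by $\log\Lambda$, starting at $z$, and stop if the lift reaches $\{|\zeta|=R+C_0\}$.

By (7.1), the lift has hyperbolic speed at most $1$, where the metric is $|d\zeta|/\operatorname{Im}\zeta$. So the lift exists. It stays in $V$ and ends at a point covered by Case 1.

On the first part of the lift, $\operatorname{Re}\Lambda$ decreases, $\operatorname{Im}\zeta\le e^\pi y$, and the hyperbolic length is at most $\pi$. This part contributes $O(y|e^{E(z)}|)$. On the second part, $\Lambda=-e^t$ with $0\le t\le u$, and $|d\zeta|\le C_0\,|dt|$. It contributes at most

$$eC_0\int_0^\infty\exp(-e^t)\,dt .$$

Appending the path from Case 1 completes the proof. ∎

## 8. Islands

Finally we prove Lemma 5.3. Fix $R>0$ and $A\ge1$. By (5.6), there is a box $Q_{R,A}=[-A,A]\times(0,\eta]$ with the following property: within hyperbolic distance $1$ of the box, $y|f'|\ge4(R+1)$ wherever $|f|<R+1$.

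Suppose $z_0\in Q_{R,A}$ and $|f(z_0)|\le R$. Any segment in the disk $\{|w|<R+1\}$ that starts at $f(z_0)$ lifts from $z_0$ to a path of hyperbolic length at most $\frac12$. So the local inverse of $f$ extends to this whole disk. Its image is a component of $\{|f|<R+1\}$. Call the image of $\{|w|\le R\}$ an *island*.

The islands are disjoint closed Jordan domains of hyperbolic diameter at most $1$. A compact subset of the box meets only finitely many of them. This has two consequences.

(i) A connected subset of $Q_{R,A}$ on which $|f|\le R$ lies in one island, and so has hyperbolic diameter at most $1$.

(ii) Any two points of $Q_{R,A}$ where $|f|\ge R$ are joined by a path on which $|f|\ge R$, within hyperbolic distance $1$ of the segment between them. To get this path, follow the segment and detour along the boundary of each island it meets.

By (i), $f$ has no finite asymptotic value at a real point $x$. Also by (i), we can choose $y_k\downarrow0$ with $x+iy_k\in Q_{k,|x|+1}$ and $|f(x+iy_k)|\ge k$. Joining consecutive points by (ii) gives a path ending at $x$ on which $f\to\infty$.

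By (ii), the points of $Q_{R+1,A}$ where $|f|\ge R+1$ all lie in one component $D(R)$ of $\{|f|>R\}$. By (i), these points accumulate at every point of $[-A,A]$. It follows that $D(R)$ does not depend on $A$, that the $D(R)$ are nested, and that each has $\mathbb R$ in its closure. So they form a tract whose end is the whole boundary. ∎

This completes the proof of Theorem 1.3.

The same argument gives a tract whose end is a proper arc. Restrict $f$ to $\mathbb H\cap\mathbb D$, and use boxes with $A<1$ and $\eta$ small. The restriction has a tract with end $[-1,1]$, and is holomorphic across the rest of the boundary. The two estimates for $\Theta$ in Section 5 hold for any conformal map of $\mathbb D$ into $\mathbb H$, by Harnack's inequality and the Schwarz–Pick lemma. So any non-degenerate closed arc of $\mathbb T$ occurs as the end, with the same growth bound.
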